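\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\PFA}{P_{\rm FA}}
\newcommand{\PMD}{P_{\rm MD}}
\newcommand{\PDE}{P_{\rm DE}}
\newcommand{\Fr}{F_{\rm r}}
\allowdisplaybreaks

\begin{document}
\title{When Is Random Coding Optimal for Telling a Codeword from Noise?}
\author{Claude}
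\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In slotted asynchronous communication, the exponents of the false alarm, misdetection and decoding error probabilities are known exactly for random fixed composition codes. We study them for the best codes. We prove a single--letter converse for all codes and a direct theorem based on superposition. For every discrete memoryless channel, composition and rate, with the decoding error required only to vanish, these give a necessary and sufficient condition for a point on the decreasing part of the random coding trade-off curve to be optimal. When the condition fails, a two--layer code is strictly better. We also find the optimum trade-off between false alarm and decoding error in terms of the ordinary reliability function, and the optimum trade-off among all three exponents for the Z--channel above a critical rate. For the binary symmetric channel and small misdetection exponents, random coding is optimal up to an explicit rate and strictly suboptimal between that rate and capacity.
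\end{abstract}

\section{Introduction}

When a transmitter is active only occasionally, the receiver has to find out whether anything was sent, as well as what was sent \cite{TCW09}. In the slotted model of Wang \cite{Wang10} and Wang {\it et al.} \cite{WCCW11}, each block of $n$ channel uses carries either a codeword or silence. The receiver may take noise for a codeword (false alarm, FA), take a codeword for noise (misdetection, MD), or fail in any way to output the transmitted message (decoding error, DE). Those works asked for the best trade-off among the three error exponents. They bounded the FA exponent from both sides for a given MD exponent, and their bounds meet when the MD exponent is zero. That case is closely related to the protection of one special message \cite{BNZ09}, \cite{NSD13}.

Merhav \cite{Merhav13} found the optimum detector/decoder for a given code and computed its exact exponents over the fixed composition ensemble; see also the journal version \cite{WM14}. Weinberger and Merhav \cite{WM17} extended the analysis to the detection of a channel, added expurgated bounds, and showed that detection and decoding can be separated without loss in the exponents. More recently, for noise distributed as the output marginal of the ensemble, Merhav \cite{Merhav26} showed that the typical code has the same detection exponents as the average code. These are results about random ensembles, and they do not say whether other codes do better.

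In this paper, we optimize over all codes. Theorem 1 gives a lower and an upper bound on the best FA exponent for a given rate and given MD and DE exponents. Our main result, Theorem 2, uses them to decide exactly when the FA--MD trade-off of \cite{Merhav13} is optimal for its composition. The answer is a comparison, of the ``more capable'' or ``less noisy'' kind \cite{KM77a}, between the true channel and one test channel. We then obtain the optimum exponents in three cases:
\begin{enumerate}
\item for every channel, when only the FA and the DE probabilities are constrained, in terms of the ordinary reliability function (Corollary 1);
\item for binary--input channels with a noiseless letter, such as the Z--channel, at all rates and all MD exponents, and also with a positive DE exponent above a critical rate (Theorem 3);
\item for the binary symmetric channel (BSC) in an explicit range. Near capacity, on the other hand, we show that random coding is suboptimal even with the best composition (Theorem 4).
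\end{enumerate}
We do not obtain a formula for the optimum trade-off of every channel. Such a formula would contain the reliability function at low rates, and even for a zero DE exponent we have not shown that our two bounds always meet.

The tools are classical. The direct part uses superposition coding \cite{Cover72} with a universal decoder in the spirit of \cite{KS80}. Superposition is known to help a single user under mismatched decoding \cite{SMG16}, and concentrating the codewords is known to help detection over the Gaussian channel \cite{Wang10}, \cite{NSD13}. The converse combines Haroutunian's change of measure \cite{Haroutunian68} with the single--letterization from the image size problem of K\"orner and Marton \cite{KM77b}, \cite[Chap.~15]{CK11}.

Section 2 sets up the notation and the problem. Section 3 describes the codes and the detector, and puts the random coding trade-off in a convenient form. The theorems are stated and discussed in Section 4 and proved in Section 5.

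\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions and Preliminaries}

All alphabets are finite, logarithms are natural, and bold letters denote vectors of length $n$. For an input distribution $P$ and a channel $V$, we write $PV$ for the output distribution, $I(P,V)$ for the mutual information, and $\calD(V\|W|P)$ for the conditional divergence. An output distribution $Q_0$ is also regarded as a channel with identical rows, so that
\begin{equation}
\label{golden}
\calD(V\|Q_0|P)=I(P,V)+\calD(PV\|Q_0).
\end{equation}
We write $[t]_+=\max\{t,0\}$ and $\ell(t)=\ln\frac{t}{1-t}$. The binary entropy and divergence are $h(\cdot)$ and $d(\cdot\|\cdot)$.

We use three facts from the method of types \cite[Chap.~2]{CK11}. The number of joint types is polynomial in $n$. If $\bx$ has type $P$, the outputs of conditional type $V$ have probability at most $e^{-n\calD(V\|W|P)}$ under $W(\cdot|\bx)$. Finally, if a vector is drawn uniformly from a conditional type class given $\bu$, its empirical conditional mutual information with a fixed $\by$, given $\bu$, is at least $t$ with probability at most $e^{-nt+o(n)}$, uniformly in $t$.

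\subsection{Problem Formulation}

Let $W$ be a discrete memoryless channel from $\calX$ to $\calY$. During silence the output is i.i.d.\ according to $Q_0$, which we assume strictly positive. The silent symbol may or may not act like a letter of $\calX$. A code consists of codewords $\bx_1,\ldots,\bx_M$ and a partition $\calR_0,\ldots,\calR_M$ of $\calY^n$, where $\calR_0$ is the decision ``noise.'' As in \cite{Merhav13},
\[
\PFA=Q_0(\overline{\calR_0}),\qquad
\PMD=\frac1M\sum_{m=1}^MW(\calR_0|\bx_m),\qquad
\PDE=\frac1M\sum_{m=1}^MW(\overline{\calR_m}|\bx_m).
\]
Throughout, $R>0$, $E>0$ and $0\le G\le E$. The last restriction loses nothing, since $\PMD\le\PDE$. Let $F^*(R,E,G)$ be the supremum of all $F$ for which there are codes, along an infinite sequence of block lengths, with $M\ge e^{nR-o(n)}$, $\PDE\to0$, and
\[
\PFA\le e^{-nF+o(n)},\qquad \PMD\le e^{-nE+o(n)},\qquad \PDE\le e^{-nG+o(n)}.
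\]
Define $F^*(R,E,G;P)$ in the same way, with all codewords of one type $P_n$, where $P_n\to P$. The supremum of the empty set is $-\infty$. Then
\begin{equation}
\label{supP}
F^*(R,E,G)=\sup_PF^*(R,E,G;P).
\end{equation}
To see this, keep the half of the messages with the smallest DE probabilities, and among these keep the most frequent type. Give the regions of the discarded messages to a remaining one. Then $\PFA$ is unchanged, $\PDE$ at most doubles, and $\PMD$ and $1/M$ grow by polynomial factors. Finally, pass to a subsequence on which the types converge.

We call $(R,G)$ {\it feasible for $P$} if the requirements on $M$, $\PDE$ and the types can be met by ordinary codes, that is, with $\calR_0=\emptyset$. This is necessary for $F^*(R,E,G;P)>-\infty$. The pair $(R,0)$ is feasible for $P$ iff $R\le I(P,W)$.

Let $\calB(E)=\{V:\calD(V\|W|P)\le E\}$, with $\calB(\infty)$ the set of channels of finite divergence. Test channels are taken equal to $W$ outside the support of $P$.

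We record the change of measure for later use. Suppose $\calD(V\|W|P)<E'$. Under $V(\cdot|\bx)$, the log--likelihood ratio of $V$ to $W$ is a sum of $n$ bounded independent terms. By Chebyshev's inequality,
\begin{equation}
\label{change}
V(\calS|\bx)\le o(1)+e^{nE'}W(\calS|\bx),
\end{equation}
uniformly over sets $\calS$ and vectors $\bx$ of type $P_n$. Let $\bX$ be the codeword of a uniform message and let $\bY$ be its output under $V$. If $e^{nE'}\PMD\to0$, then (\ref{change}) gives $\Pr\{\bY\in\calR_0\}\to0$. The data processing inequality and (\ref{golden}) then yield
\begin{equation}
\label{basic}
(1-o(1))\ln\frac1{\PFA}-\ln2\le\calD(P_{\bY}\|Q_0^n)=n\calD(V\|Q_0|P_n)-I(\bX;\bY).
\end{equation}

\section{Layered Codes and Their Detector/Decoder}

A {\it layering} $\Lambda$ of $P$ consists of a distribution $\tP$ of a vector $U^k=(U_1,\ldots,U_k)$, with $U_k=X$ distributed according to $P$, and of rates $0=r_0\le r_1\le\cdots\le r_{k-1}<r_k=R$. We regard $W$ as a channel from $U^k$ that depends only on $X$. For a channel $V$ from $U^k$ to $Y$, with $U^0$ a constant, define
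\[
K(V)=\min_{0\le j<k}\left[r_j+I(U^k;Y|U^j)\right],
\]
and let
\begin{align}
F_\Lambda(E)&=\min_{V:~\calD(V\|W|\tP)\le E}\left[\calD(V\|Q_0|\tP)-\min\{R,K(V)\}\right],\label{FL}\\
G_\Lambda&=\min_V\left\{\calD(V\|W|\tP)+[K(V)-R]_+\right\}.\label{GL}
\end{align}

Fix types $\tP_n\to\tP$. A {\it layered code} is a tree of depth $k$ in which each node of depth $j-1$ has $\lceil e^{n(r_j-r_{j-1})}\rceil$ children. Each node of depth $j\ge1$ carries a vector $\bu_j$, and each path $(\bu_1,\ldots,\bu_k)$ has type $\tP_n$. The leaves are the messages and $\bu_k$ is the codeword.

The detector accepts $\by$ iff its conditional type $V$, given some path, satisfies $\calD(V\|W|\tP_n)\le E$. The decoder chooses the path whose joint type with $\by$ has the largest value of $K$.

\begin{lemma}
(a) Every layered code has $\PMD\le e^{-nE+o(n)}$ and $\PFA\le e^{-nF_\Lambda(E)+o(n)}$.

(b) Draw the label of each node uniformly from its conditional type class given its ancestors, independently of its siblings. Then the average error probability of the decoder, used without the detector, is at most $e^{-nG_\Lambda+o(n)}$.
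\end{lemma}

\noindent{\it Proof.}
A misdetection requires a conditional type, given the transmitted path, of divergence larger than $E$. This gives the bound on $\PMD$.

Next, fix a conditional type $V$ and $0\le j\le k$. If $\by$ has conditional type $V$ given a path, it has the induced conditional type $V_{Y|U^j}$ given the first $j$ labels. There are at most $2^ke^{nr_j}$ nodes of depth $j$. Hence the $Q_0$--probability of all such $\by$ is at most
\[
2^k\exp\left\{-n\left[\calD(V\|Q_0|\tP_n)-I(U^k;Y|U^j)-r_j\right]\right\}.
\]
Choose the best $j$ for each $V$, and sum over the accepted $V$.

For (b), condition on the transmitted path and on $\by$, with conditional type $V$. At most $2^ke^{n(R-r_j)}$ competing paths leave the transmitted one right after depth $j<k$. The remaining labels of each are uniform on their conditional type class given $\bu_1,\ldots,\bu_j$. Such a competitor can tie or win only if its empirical value of $I(U^k;Y|U^j)$ is at least $K(V)-r_j$. By the union bound, the conditional error probability is at most $e^{-n[K(V)-R]_+ +o(n)}$. Now average over $V$.

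These bounds involve (\ref{FL}) and (\ref{GL}) with $\tP_n$ in place of $\tP$. All the functions involved are continuous on the compact set of joint distributions that vanish where $W$ does. Therefore, the limit inferior of each minimum is at least the minimum for $\tP$. $\Box$

\medskip
For $k=1$, we have $K(V)=I(P,V)$, and the random code is that of \cite{Merhav13}. In this case, (\ref{FL}) becomes
\begin{equation}
\label{Fr}
\Fr(R,E;P)=\min_{V\in\calB(E)}f(V),
\end{equation}
where
\[
f(V)=\calD(V\|Q_0|P)-\min\{R,I(P,V)\}=\max\{\calD(PV\|Q_0),~\calD(V\|Q_0|P)-R\}.
\]
The function $f$ is convex. The achievability of $\Fr$ goes back to \cite{Wang10}, \cite{WCCW11}. The next lemma shows that random codes achieve no more.

\begin{lemma}
For every $\delta>0$ there is $\eta>0$ such that, with probability tending to one, the random code with $k=1$ has the following property. For every subcode containing at least half of the messages, and every detector,
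\[
\PMD\le e^{-n(E-\eta)}\quad\mbox{implies}\quad\PFA\ge e^{-n[\Fr(R,E;P)+\delta]}.
\]
\end{lemma}

\noindent{\it Proof.}
Moving a minimizer of (\ref{Fr}) slightly toward $W$, we find $V$ and $\eta>0$ with $\calD(V\|W|P)<E-2\eta$ and $f(V)<\Fr+\delta/2$. Put $R'=\min\{R,I(P,V)\}-\delta/4$. By (\ref{basic}), it suffices to show that $I(\bX;\bY)\ge nR'-o(n)$ for all these subcodes. This is trivial if $R'\le0$.

Otherwise, split the messages into groups of sizes between $\lceil e^{nR'}\rceil$ and $2\lceil e^{nR'}\rceil$. Apply Lemma 1(b) to each group, with the channel $V$, and then Markov's inequality. With probability tending to one, the message can be recovered from $\bY$ and its group index with vanishing average error. On a subcode as above, this error at most doubles. By Fano's inequality, the entropy of the message given $\bY$ is then at most $\ln M-nR'+o(n)$, while its unconditional entropy is at least $\ln(M/2)$. $\Box$

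\medskip\noindent{\bf Discussion.}
By Markov's inequality, with probability at least $1/3$ both $\PFA$ and $\PMD$ are at most three times their ensemble averages. Thus, $\Fr$ is the exact FA--MD trade-off of the ensemble, optimized over all detectors. No choice of the parameters in \cite{Merhav13} goes beyond it. By Lemma 2, neither do typical codes, nor codes obtained by expurgating half of the messages.

On the other hand, Lemma 1(a) with $k=1$ holds for {\it every} code of composition $P_n$ with at most $\lceil e^{nR}\rceil$ codewords. Take a good ordinary code, keep at most $\lceil e^{nR}\rceil$ of its best codewords, and put the detector in front of its decoder, as in the separation principle of \cite{WM17}. Since $\PDE$ is at most $\PMD$ plus the ordinary error probability,
\begin{equation}
\label{floor}
F^*(R,E,G;P)\ge\Fr(R,E;P)\quad\mbox{whenever $(R,G)$ is feasible for $P$.}
\end{equation}
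For detection, then, a random code is among the worst codes of its composition and rate. The question is when some code is better.

\section{Performance}

For two channels $V$ and $V'$, define
\begin{equation}
\label{J}
J(V,V')=\min_U\left\{I(X;Y|U)+[R-I(X;Z|U)]_+\right\}.
\end{equation}
Here $X$ has distribution $P$, the variables $Y$ and $Z$ are its outputs under $V$ and $V'$, and $U-X-(Y,Z)$ is a Markov chain. By the support lemma \cite[Chap.~15]{CK11}, $U$ needs at most $|\calX|+1$ values. Hence the minimum is attained and is continuous in $(R,P,V,V')$.

\begin{theorem}
(a) If $\Lambda$ is a layering of $P$ with $K(W)\ge R$ and $G_\Lambda\ge G$, then
\[
F^*(R,E,G;P)\ge F_\Lambda(E).
\]
(b) If $(R,G)$ is feasible for $P$, then for all $V\in\calB(E)$ and $V'\in\calB(G)$, we have $R\le I(P,V')$ and
\begin{equation}
\label{converse}
F^*(R,E,G;P)\le\calD(V\|Q_0|P)-J(V,V').
\end{equation}
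\end{theorem}

In the next theorem, $P'$ ranges over all distributions on the support of $P$.

\begin{theorem}
Let $(R,G)$ be feasible for $P$, and let $V^*$ attain the minimum in (\ref{Fr}). For $V'\in\calB(G)$, consider the conditions
\begin{itemize}
\item[(A)] $I(P',V^*)\ge I(P',V')$ for all $P'$;
\item[(B)] $I(P,V')=R$, and $\calD(P'V^*\|PV^*)\le\calD(P'V'\|PV')$ for all $P'$.
\end{itemize}
If (A) or (B) holds for some $V'\in\calB(G)$, then $F^*(R,E,G;P)=\Fr(R,E;P)$.

Conversely, let $G=0$, so that $V'=W$, and let $\Fr(R,E;P)>\Fr(R,\infty;P)$. Then $V^*$ is unique. If both (A) and (B) fail, then
\[
F^*(R,E,0;P)>\Fr(R,E;P),
\]
and a code with two layers achieves a strict improvement.
\end{theorem}

The hypothesis $\Fr(R,E;P)>\Fr(R,\infty;P)$ says that the trade-off curve has not yet become flat. For a strictly positive $W$, it just means $\Fr(R,E;P)>0$.

Taking $G=E$ amounts to constraining only $\PFA$ and $\PDE$. In that case, (A) holds with $V'=V^*$. Moreover, $I(P,V)\ge R$ on $\calB(E)$ by Theorem 1(b). This proves the following.

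\begin{corollary}
For every channel, rate and $E>0$,
\[
F^*(R,E,E)=\sup_{P:~(R,E)\ {\rm feasible\ for}\ P}~\min_{V\in\calB(E)}\calD(V\|Q_0|P)-R,
\]
and the same formula without the supremum holds for each feasible $P$.
\end{corollary}

Feasibility here is the ordinary reliability problem for the composition $P$. Above the critical rate of $P$, it is settled by the random coding and sphere--packing bounds \cite[Chap.~10]{CK11}.

Next, let $\calX=\{a,b\}$ with a noiseless letter, $W(y_0|a)=1$. Let $w=1-W(y_0|b)$ and $p=P(b)$ lie in $(0,1)$. The Z--channel is the case $|\calY|=2$. For $V\in\calB(\infty)$, write $v=1-V(y_0|b)$, and define
\[
\rho(t,v)=\frac{h(tv)}{t}-h(v).
\]
An input with $\Pr\{X=b\}=t$ then has mutual information $t\rho(t,v)$ under $V$. Let $w'$ be the smallest number in $[0,w]$ with $p\,d(w'\|w)\le G$. By Theorem 1(b), feasibility requires $R\le p\rho(p,w')$. In that case, there is a unique $s\in[p,1)$ with $p\rho(s,w')=R$.

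\begin{theorem}
Let $Q_0$ be any positive distribution. If $R\le p\rho(p,w')$ and
\begin{equation}
\label{crit}
2\ell(w')\ge\ell(w)+\ell(sw'),
\end{equation}
then
\begin{equation}
\label{Z}
F^*(R,E,G;P)=\min_{V\in\calB(E)}\left[\calD(V\|Q_0|P)-\min\{R,~p\rho(s,v)\}\right].
\end{equation}
Condition (\ref{crit}) always holds for $G=0$. Thus, (\ref{supP}) and (\ref{Z}) determine $F^*(R,E,0)$ for all $R$ and $E$.
\end{theorem}

The optimum code places the letter $a$ in a fixed fraction $1-p/s$ of the slot. Condition (\ref{crit}) says that the rest of the slot operates at or above its critical rate.

Finally, let $W$ be the BSC with crossover probability $\epsilon\in(0,1/2)$ and capacity $C$, and let $Q_0=W(\cdot|0)$. For $0<R<C$, let $P=(1-p,p)$ be the input with $p>1/2$ and $I(P,W)=R$, and put $w=PW(1)$. For $\gamma\ge0$, define a channel $V_\gamma$, with $v_x=V_\gamma(1|x)$, by
\[
\ell(v_x)=\ell(W(1|x))-\gamma.
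\]
Put $v=PV_\gamma(1)$ and $E_\gamma=\calD(V_\gamma\|W|P)$. Let $w_\epsilon$ be the unique root in $(1/2,1-\epsilon)$ of
\[
\kappa(t)=\ell(t)-\ell(\epsilon)-\frac{t-\epsilon}{t(1-t)},
\]
and let $R_\epsilon=h(w_\epsilon)-h(\epsilon)$.

\begin{theorem}
(a) Let $R\le R_\epsilon$. Then $F^*(R,E,0;P)=\Fr(R,E;P)$ for every $E>0$. Moreover, the optimum over all codes of all compositions is
\[
F^*(R,E_\gamma,0)=\Fr(R,E_\gamma;P)=d(v\|\epsilon)
\]
for every $\gamma>0$ such that
\begin{equation}
\label{slope}
(v_1-v_0)[\ell(v)-\ell(\epsilon)]\ge(1-2\epsilon)\ell(w).
\end{equation}
In particular, this holds for all small $\gamma>0$.

(b) Let $R_\epsilon<R<C$. Then for all small $E>0$,
\[
F^*(R,E,0)>\max_{P':~I(P',W)\ge R}\Fr(R,E;P').
\]
\end{theorem}

\noindent{\bf Discussion.}

\noindent 1. By (\ref{basic}), a code is easy to detect if it conveys {\it little} information over the test channel $V$, whereas decoding requires it to convey its full rate over $V'$. Conditions (A) and (B) are the two situations in which the second requirement leaves no room for the first. Condition (A) says that $V^*$ is more capable than $V'$. Condition (B) says that the rate is the largest that $V'$ allows, and that $V'$ is less noisy than $V^*$ at the input $P$.

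\noindent 2. For the BSC with $\epsilon=0.1$, we have $C\approx0.368$ and $R_\epsilon\approx0.259$ nats. At small MD exponents, the exponents of \cite{Merhav13} are therefore the true ones up to about $70\%$ of capacity, and can be improved at every rate between that point and capacity.

\noindent 3. The gain can be large. Take the Z--channel with capacity $C$, and let $q=1-Q_0(y_0)\le1/2$, $h(q)\le R<C$ and $E\ge-\ln(1-w)$. Every feasible composition has $pw>q$, and the choice $v=q/p$ shows that $\Fr=0$. In contrast, let $s$ be the capacity--achieving probability of $b$, and let $p=sR/C$. Then (\ref{Z}) is at least $(1-R/C)\ln\frac1{1-q}>0$.

\noindent 4. The two parts of Theorem 1 differ in one main respect: the test channels may depend on the auxiliary variables in the direct part, but not in the converse. This does not affect the comparison with $\Fr$ in Theorem 2, and it makes no difference in Theorem 3. We do not know the value of $F^*$ in general when (A) and (B) fail, for instance in Theorem 4(b).

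\section{Proofs of the Theorems}

\subsection{Proof of Theorem 1}

{\it Direct part.} Multiply all the rates of $\Lambda$ by $1-\delta$. This does not decrease $F_\Lambda(E)$, and it increases $K(V)-R$ by at least $\delta(R-r_{k-1})>0$ for every $V$. The new value of $G_\Lambda$ is therefore at least $G$. It is also positive, because the expression minimized in (\ref{GL}) can vanish only at $V=W$, where now $K(W)$ exceeds the rate.

By Lemma 1, some layered code has the required FA and MD exponents and an ordinary error exponent that is positive and at least $G$. Its $\PDE$ is at most $\PMD$ plus the ordinary error probability. Let $\delta\to0$ sufficiently slowly with $n$.

\medskip\noindent{\it Converse part.} By continuity, we may assume that $\calD(V\|W|P)<E$, and that $\calD(V'\|W|P)<G$ if $G>0$. If $G=0$, then $V'=W$.

Consider any sequence of codes that meets the requirements. Let $\bY$ and $\bZ$ be conditionally independent outputs of $V$ and $V'$ for the random codeword $\bX$. The DE probability over $V'$ tends to zero, by (\ref{change}) if $G>0$ and by assumption if $G=0$. Fano's inequality gives
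\begin{equation}
\label{fano}
nR-o(n)\le I(\bX;\bZ)\le nI(P_n,V'),
\end{equation}
and so $R\le I(P,V')$.

Let $S_i=(Y_1,\ldots,Y_{i-1},Z_{i+1},\ldots,Z_n)$, so that $S_i-X_i-(Y_i,Z_i)$ is a Markov chain. Since conditioning reduces entropy, $H(\bY)\ge\sum_iH(Y_i|S_i)$. Also, the terms
\[
H(Y_i|S_i)-H(Z_i|S_i)=H(Y_1,\ldots,Y_i,Z_{i+1},\ldots,Z_n)-H(Y_1,\ldots,Y_{i-1},Z_i,\ldots,Z_n)
\]
telescope to $H(\bY)-H(\bZ)$. Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put $U=(T,S_T)$ and $(X,Y,Z)=(X_T,Y_T,Z_T)$, so that $X$ has distribution $P_n$. Subtracting the entropies conditioned on the input, we get
\begin{align*}
I(\bX;\bY)&\ge nI(X;Y|U),\\
I(\bX;\bY)&=I(\bX;\bZ)+n[I(X;Y|U)-I(X;Z|U)].
\end{align*}
Together with (\ref{fano}) and the continuity of $J$, these give $I(\bX;\bY)\ge nJ(V,V')-o(n)$. Substituting this in (\ref{basic}) proves (\ref{converse}). $\Box$

\subsection{Proof of Theorem 2}

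{\it Sufficiency.} Take $V=V^*$ in (\ref{J}). Under (A), $I(X;Y|U)\ge I(X;Z|U)$ for every $U$, and so $J(V^*,V')\ge R$. Under (B), averaging over $P'=P_{X|U=u}$ gives $I(U;Y)\le I(U;Z)$. Since $R=I(X;Z)$, the expression in (\ref{J}) is then
\[
I(X;Y|U)+I(U;Z)\ge I(X;Y|U)+I(U;Y)=I(P,V^*).
\]
In both cases, (\ref{converse}) gives $F^*\le f(V^*)=\Fr$, and (\ref{floor}) gives equality.

\medskip\noindent{\it Necessity.} We proceed in three steps.

\medskip\noindent{\it Step 1: the minimizer.} Problem (\ref{Fr}) is convex, and $W$ satisfies its constraint strictly. Hence there is a multiplier $\lambda\ge0$ such that every minimizer also minimizes $f(V)+\lambda\calD(V\|W|P)$ over $\calB(\infty)$. The hypothesis $\Fr(R,E;P)>\Fr(R,\infty;P)$ forces $\lambda>0$. By strict convexity, $V^*$ is unique, and by complementary slackness,
\begin{equation}
\label{active}
\calD(V^*\|W|P)=E.
\end{equation}

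We claim that $I(P,V^*)>0$. Suppose not. Then $f(V)=\calD(PV\|Q_0)$ near $V^*$, so $V^*$ minimizes the convex function $\calD(PV\|Q_0)+\lambda\calD(V\|W|P)$. If $V^*$ vanished at an entry where $W$ does not, the derivative of this function toward $W$ would be $-\infty$. So $V^*$ has the same support as $W$, and stationarity gives $V^*(y|x)=c(x)g(y)W(y|x)$ with positive $c$ and $g$. The rows of $V^*$ on the support of $P$ are equal, and hence so are those of $W$. This contradicts $I(P,W)\ge R>0$.

\medskip\noindent{\it Step 2: the auxiliary variable.} Let $Y$ and $Z$ be the outputs of $V^*$ and $W$. Assuming that (A) and (B) fail, we construct $U$ with
\begin{equation}
\label{violate}
I(X;Y|U)+[R-I(X;Z|U)]_+<\min\{R,I(X;Y)\}.
\end{equation}
Recall that $R\le I(X;Z)$. In each of the three cases below, $t>0$ is small.

Suppose that $I(X;Y)\ge R$. Take $P'$ with $I(P',V^*)<I(P',W)$. With probability $t$, let $U$ be a special symbol, given which $X$ has distribution $P'$. Otherwise, let $U=X$. The left side of (\ref{violate}) equals $R-t[I(P',W)-I(P',V^*)]<R$.

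Suppose that $I(X;Y)<R<I(X;Z)$. Let $U=X$ with probability $t$, independently of $X$, and let $U$ be an erasure otherwise. The left side equals $(1-t)I(X;Y)$, which is smaller than $I(X;Y)$ by Step 1.

Suppose that $I(X;Y)<R=I(X;Z)$. Take $P'$ that violates the inequality in (B). Let $U$ take two values, with probabilities $t$ and $1-t$, given which $X$ has distributions $P'$ and $(P-tP')/(1-t)$. Then
\[
I(U;Y)-I(U;Z)=t[\calD(P'V^*\|PV^*)-\calD(P'W\|PW)]+O(t^2)>0.
\]
The left side of (\ref{violate}) equals $I(X;Y)-I(U;Y)+I(U;Z)<I(X;Y)$.

\medskip\noindent{\it Step 3: the code.} Let $\Lambda$ have $k=2$, $(U_1,U_2)=(U,X)$ and $r_1=[R-I(X;Z|U)]_+$. By (\ref{violate}), $r_1<R$. Also,
\[
K(W)=\min\{I(X;Z),~r_1+I(X;Z|U)\}\ge R.
\]
By Theorem 1(a), it remains to show that $F_\Lambda(E)>\Fr$.

Suppose instead that the minimizer $V(y|u,x)$ in (\ref{FL}) has value at most $\Fr$. Let $\hat Y$ be its output, and let $\bar V(y|x)$ be the induced channel from $X$ to $\hat Y$. Then
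\begin{align}
\calD(V\|W|\tP)&=\calD(\bar V\|W|P)+I(U;\hat Y|X),\label{chain}\\
\calD(V\|Q_0|\tP)&=\calD(\bar V\|Q_0|P)+I(U;\hat Y|X).\nonumber
\end{align}
The first identity shows that $\bar V\in\calB(E)$. The value of $V$ in (\ref{FL}) is at least $\calD(V\|Q_0|\tP)-R$, and hence at least $\calD(\bar V\|Q_0|P)-R$. It is also at least
\[
\calD(V\|Q_0|\tP)-I(U,X;\hat Y)=\calD(P\bar V\|Q_0).
\]
Thus $f(\bar V)\le\Fr$, and so $\bar V=V^*$ by uniqueness. Now (\ref{active}) and (\ref{chain}) force $I(U;\hat Y|X)=0$, which means that $V(y|u,x)=V^*(y|x)$. But then the value of $V$ is at least
\[
\calD(V^*\|Q_0|P)-r_1-I(X;Y|U),
\]
which exceeds $f(V^*)=\Fr$ by (\ref{violate}). This is a contradiction. $\Box$

\subsection{Proof of Theorem 3}

The function $\rho(t,v)$ is nondecreasing and convex in $v$, and $\rho(1,v)=0$. With $\theta(z)=-\ln(1-z)$,
\begin{equation}
\label{drho}
\frac{\partial\rho}{\partial t}=-\frac{\theta(tv)}{t^2},\qquad
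\frac{\partial\rho}{\partial v}=\ell(v)-\ell(tv).
\end{equation}
Since $R>0$, we have $w'>0$, and hence $p\,d(w'\|w)=G$. The first formula in (\ref{drho}) shows that $s$ exists and is unique. Every $V$ satisfies $\calD(V\|W|P)\ge p\,d(v\|w)$, with equality if $V(\cdot|b)$ is proportional to $W(\cdot|b)$ outside $y_0$. Let $V'\in\calB(G)$ be the channel of this form with $v=w'$.

\medskip\noindent{\it Converse part.} By Theorem 1(b), it suffices to show that $J(V,V')\ge\min\{R,p\rho(s,v)\}$. If $v\ge w'$, then $I(X;Y|U)\ge I(X;Z|U)$ for all $U$, and so $J\ge R$. If $v=0$, there is nothing to prove.

For $0<v<w'$, put $\mu=\theta(sv)/\theta(sw')\in(0,1)$. As $\theta$ is a power series with nonnegative coefficients, $z\theta'(z)/\theta(z)$ is increasing. Therefore, $\theta(tv)/\theta(tw')$ decreases in $t$. By (\ref{drho}), the function $\rho(t,v)-\mu\rho(t,w')$ is then minimized at $t=s$. Write $p_U=\Pr\{X=b|U\}$, so that $\bE p_U=p$. For every $U$,
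\begin{align*}
I(X;Y|U)+[R-I(X;Z|U)]_+&\ge\mu R+\bE\left\{p_U[\rho(p_U,v)-\mu\rho(p_U,w')]\right\}\\
&\ge\mu R+p[\rho(s,v)-\mu\rho(s,w')]=p\rho(s,v).
\end{align*}

\noindent{\it Direct part.} Take $k=2$ and $r_1=0$. With probability $p/s$, let $U_1=1$, given which $X=b$ with probability $s$. Otherwise, let $U_1=2$ and $X=a$. A test channel of finite divergence must send $a$ to $y_0$, and the letter $b$ occurs only with $U_1=1$. Hence, the test channels in (\ref{FL}) and (\ref{GL}) do not depend on $U_1$, and
\[
K(V)=I(X;Y|U_1)=p\rho(s,v).
\]
Thus, $F_\Lambda(E)$ is the right side of (\ref{Z}), $K(W)\ge R$, and
\[
G_\Lambda=p\min_v\left\{d(v\|w)+[\rho(s,v)-\rho(s,w')]_+\right\}.
\]
For $v\le w'$, the expression in braces is at least $d(w'\|w)$. For $v\ge w'$, it is convex in $v$, equals $d(w'\|w)$ at $w'$, and has right derivative $2\ell(w')-\ell(w)-\ell(sw')\ge0$ there. So $G_\Lambda\ge G$, and Theorem 1(a) applies.

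Finally, for $G=0$ we have $w'=w$, and (\ref{crit}) reads $\ell(w)\ge\ell(sw)$, which is true. $\Box$

\subsection{Proof of Theorem 4}

\noindent{\it Step 1: the minimizer.} The channel $V_\gamma$ minimizes $\calD(V\|W|P)+\gamma PV(1)$, and so it minimizes $PV(1)$ over $\calB(E_\gamma)$. Consequently,
\begin{equation}
\label{bscFr}
v\ge\epsilon\ \mbox{ and }\ I(P,V_\gamma)\le R\quad\mbox{imply}\quad\Fr(R,E_\gamma;P)=f(V_\gamma)=d(v\|\epsilon).
\end{equation}
Put $a_x=v_x(1-v_x)=-dv_x/d\gamma$. The derivative of $d(v_x\|W(1|x))$ in $\gamma$ is $\gamma a_x$, so $E_\gamma$ increases continuously from zero. Also, $a_1\ge a_0$, because $|\ell(v_1)|\le|\ell(v_0)|$. It follows that
\begin{equation}
\label{budget}
\calD(V_\gamma\|W|P')\le E_\gamma\quad\mbox{whenever }P'(1)\le p.
\end{equation}
The compositions with $I(P',W)\ge R$ are those with $1-p\le P'(1)\le p$, so (\ref{budget}) covers all of them.

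\medskip\noindent{\it Step 2: two derivatives.} Let $\bar a=(1-p)a_0+pa_1$, and define $\xi,\zeta>1$ by
\[
\ln\xi=\ell(v)-\ell(v_0),\qquad\ln\zeta=\ell(v_1)-\ell(v).
\]
The product $\xi\zeta$ does not depend on $\gamma$. The derivative of $\ln\xi$ is $1-\bar a/[v(1-v)]$, which is positive by the concavity of $t(1-t)$. So $\xi$ increases with $\gamma$ and $\zeta$ decreases.

We have $\bar a=v(1-v_0)(1-v_1)+(1-v)v_0v_1$, since both sides are affine in $p$ and agree at $p=0$ and $p=1$. Let $\beta(z)=(z-1-\ln z)/(z+z^{-1}-2)$. Differentiating, and then using this identity, we obtain
\begin{align}
\frac{d}{d\gamma}d(v_0\|v)&=a_0\ln\xi-\frac{\bar a(v-v_0)}{v(1-v)}
=a_0(\xi+\xi^{-1}-2)\,[v_1-\beta(\xi)],\label{d0}\\
\frac{d}{d\gamma}d(v_1\|v)&=\frac{\bar a(v_1-v)}{v(1-v)}-a_1\ln\zeta
=a_1(\zeta+\zeta^{-1}-2)\,[\beta(\zeta)-1+v_0].\label{d1}
\end{align}
The function $\beta$ increases on $(1,\infty)$. Indeed,
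\[
\beta(e^t)=\frac12+\frac{\sinh t-t}{2(\cosh t-1)},
\]
where the numerator and the denominator vanish at zero, and the ratio of their derivatives, $\frac12\tanh(t/2)$, is increasing. Therefore, both square brackets in (\ref{d0}) and (\ref{d1}) decrease with $\gamma$. If either derivative is nonpositive at $\gamma=0$, it remains so for all $\gamma>0$.

At $\gamma=0$, we have $a_0=a_1=\bar a=\epsilon(1-\epsilon)$. Then (\ref{d1}) is negative, by the strict convexity of $\ell$ on $[1/2,1)$, and (\ref{d0}) equals $\epsilon(1-\epsilon)\kappa(w)$. For $t>1/2$, $\kappa'(t)=-(t-\epsilon)\ell''(t)<0$. With $\Delta=1-2\epsilon$,
\[
\kappa(1/2)=2(\operatorname{artanh}\Delta-\Delta)>0,\qquad
\kappa(1-\epsilon)=4\left(\operatorname{artanh}\Delta-\frac{\Delta}{1-\Delta^2}\right)<0.
\]
So $w_\epsilon$ is well defined. Since $R=h(w)-h(\epsilon)$, we have $\kappa(w)\le0$ iff $R\le R_\epsilon$.

\medskip\noindent{\it Step 3: part (a).} Let $P_t=(1-t,t)$, and define
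\[
\psi(t)=\calD(P_tV_\gamma\|PV_\gamma)-\calD(P_tW\|PW).
\]
By Step 2, $\psi(0)\le0$ and $\psi(1)\le0$ for every $\gamma$. Averaging these two inequalities under $P$ gives $I(P,V_\gamma)\le R$. Also, $\psi(p)=\psi'(p)=0$.

The second derivative of each divergence in $\psi$ is the reciprocal of a positive quadratic in $t$ with leading coefficient $-1$. Hence $\psi''$ has the sign of an affine function. So either $\psi$ is concave on $[0,1]$, or it is strictly convex on an interval containing an endpoint and concave on the remainder. That closed interval cannot contain $p$, since $\psi$ would then be positive at the endpoint. Thus $\psi\le0$ on the concave part, and by convexity also on the other part.

This proves (B) for $V_\gamma$ and $V'=W$. By (\ref{bscFr}) and Theorem 2, $F^*(R,E_\gamma,0;P)=\Fr(R,E_\gamma;P)$ until $v$ reaches $\epsilon$. At that point both are zero, and they remain zero for larger $E$ by monotonicity.

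For the other compositions, let $\phi(t)=\calD(P_tV_\gamma\|Q_0)+I(P_t,W)$. Direct calculation gives
\[
\phi(t)=\phi(p)+\phi'(p)(t-p)+\psi(t),
\]
and $\phi'(p)$ is the left side of (\ref{slope}) minus its right side. Let $P'$ be feasible, so that $p'=P'(1)\le p$. By (\ref{budget}), we may use $V=V_\gamma$ and $V'=W$ in (\ref{converse}). Dropping the positive part in (\ref{J}), and writing $p_U=\Pr\{X=1|U\}$, we find that under (\ref{slope}),
\[
F^*(R,E_\gamma,0;P')\le\max_U\bE\phi(p_U)-R\le\phi(p)+\phi'(p)(p'-p)-R\le d(v\|\epsilon).
\]
Since (\ref{slope}) implies $v>\epsilon$, equality holds at $P'=P$, and (\ref{supP}) gives the claim. Lastly, (\ref{slope}) is strict at $\gamma=0$, because $\ell(\epsilon)<0$.

\medskip\noindent{\it Step 4: part (b).} Now $\kappa(w)>0$, so $\psi(0)>0$ for small $\gamma>0$, and (B) fails for $V_\gamma$. Averaging (\ref{d0}) and (\ref{d1}) under $P$ shows that the derivative of $I(P,V_\gamma)$ at $\gamma=0$ is
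\[
\epsilon(1-\epsilon)\left[\ell(w)-(2p-1)\ell(1-\epsilon)\right].
\]
This is negative by strict convexity, since $w=(2p-1)(1-\epsilon)+(2-2p)/2$ and $\ell(1/2)=0$. Hence $I(P,V_\gamma)<R=I(P,W)$ for small $\gamma>0$, and (A) fails too. By (\ref{bscFr}), $V^*=V_\gamma$ and $\Fr(R,E_\gamma;P)=d(v\|\epsilon)>0$. Theorem 2 gives $F^*(R,E_\gamma,0;P)>d(v\|\epsilon)$.

It remains to check that no other composition has a larger $\Fr$. By (\ref{budget}), for $1-p\le t\le p$,
\[
\Fr(R,E_\gamma;P_t)\le\max\{\calD(P_tV_\gamma\|Q_0),~\calD(V_\gamma\|Q_0|P_t)-R\}.
\]
For small $\gamma$, we have $P_{1-p}V_\gamma(1)>\epsilon$ and $d(v_1\|\epsilon)>d(v_0\|\epsilon)$. Both terms then increase with $t$ on this interval, and at $t=p$ their maximum is $d(v\|\epsilon)$. This completes the proof of Theorem 4. $\Box$

\end{document}
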